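\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\rank}{rank}

\title{The space complexity of in-place polynomial multiplication,\\ with and without division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roche asked in 2009 whether two polynomials can be overwritten by their product using $O(1)$ auxiliary space, however much time is allowed. We show that ring operations cannot do this. Over any infinite integral domain, operands with $n$ coefficients require $n-1$ auxiliary registers, and $n$ are enough. More generally, we determine the in-place space complexity of every bilinear map over an infinite field to within two registers. If division is allowed, then $O(1)$ auxiliary registers do suffice in characteristic zero, but the cost is necessarily exponential: an algorithm over $\QQ$ with field operations, zero tests and $c$ auxiliary registers either performs $2^{\Omega(n/(c+1))}$ operations or creates numbers with that many bits. All the lower bounds are unconditional.
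\end{abstract}

\section{Introduction}

\subsection{Background}

In their usual form, fast algorithms for multiplying polynomials need a linear amount of scratch space. Roche \cite{roche} showed that FFT multiplication at power-of-two lengths can do without it, provided that the output array may be read as well as written. Harvey and Roche \cite{HR} reached all lengths by computing the truncated Fourier transform (TFT) and its inverse in place, in time $O(n\log n)$. Their transforms were later refined by Arnold \cite{arnold} and Coxon \cite{coxon}.

A substantial theory has grown from these results. Giorgi, Grenet and Roche \cite{GGR} removed the scratch space from an arbitrary linear-space multiplication algorithm. Dumas and Grenet \cite{DG} showed how to add a product to an existing array by modifying the operands and then restoring them. Grenet \cite{grenet} surveys the subject, and Morrison Orozco, Sheffield and Williams \cite{MSW} give fast algorithms that work in borrowed memory.

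\subsection{Overwriting the operands}

All of these algorithms for the full product rely on a separate array for the result. Yet two polynomials with $n$ coefficients occupy $2n$ cells, and their product needs only $2n-1$. Roche \cite{roche} asked whether the product can simply replace the operands, using $O(1)$ further cells and any amount of time. Harvey and Roche \cite{HR} end their paper with the same question, and conjecture that the answer is negative. As far as we know, no nonconstant lower bound has been proved since.

The classical time--space tradeoffs \cite{abrahamson} do not apply, because they need a read-only input. There are also two known obstacles to a negative answer. Over a finite alphabet, \emph{every} map can be computed in place by updating one cell at a time \cite{BGT}, so counting states is not enough. And Cook, Ghentiyala, Mertz, Pyne and Sheffield \cite{CGMPS} show that ruling out an in-place algorithm with $O(\log n)$ auxiliary bits, for any length-preserving logspace function, would separate $\mathsf{L}$ from $\mathsf{NP}$.

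The closest earlier result is also in \cite{CGMPS}: under cryptographic assumptions, \emph{integers} cannot be multiplied in place. The reason is that an in-place algorithm can be run backwards efficiently on average. This gives no contradiction for polynomials, which are easy to factor.

\subsection{Summary of results}

We answer the question in the algebraic model in which it was posed. The answer depends on whether division is available.

Without division the conjecture is true, and the schoolbook method is optimal to within one register. Over an infinite integral domain, operands with $m\ge n$ coefficients need $n-1$ auxiliary registers, and $n$ suffice (Theorem~\ref{thm:mult}). The bound allows arbitrary branching and any number of pointers. For programs without branching it also holds over rings such as $\ZZ/2^{64}\ZZ$. It comes from a formula for the space needed by any bilinear map (Theorem~\ref{thm:width}). When roots of unity are available, the optimal space can be attained, up to $O(1)$, in time $O(n\log n)$ (Proposition~\ref{prop:fft}).

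With division and zero tests the conjecture is false: over a field of characteristic zero, $O(1)$ auxiliary registers are enough (Theorem~\ref{thm:div}). This contrasts with Strassen's theorem that division does not reduce the number of multiplications needed for a bilinear map \cite{strassen}.

Our main technical result is that no such algorithm can be efficient (Theorem~\ref{thm:main}). Over $\QQ$, an algorithm with $c$ auxiliary registers either takes $2^{\Omega(n/(c+1))}$ steps or creates numbers with that many bits. Polynomially many operations on numbers of polynomial length therefore force $c=\Omega(n/\log n)$. Over finite fields we obtain a similar tradeoff, with the degree of the intermediate results in place of their length.

The division-free bound uses Strassen's idea of discarding terms of degree above two. The bound with division uses the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}, together with the symmetry among the factorizations of a split polynomial.

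\section{Preliminaries}

\subsection{Computational model}

An algorithm has $s$ \emph{registers}, each holding an element of a commutative ring $R$. The first $N$ registers initially hold the input. The other $c=s-N$ are \emph{auxiliary}, and initially hold zero. An \emph{instruction} overwrites one register with a constant, a copy of a register, or the sum, difference or product of two registers. At the end, designated registers must hold the output, and the rest may hold anything. The \emph{state} is the vector of all register contents.

For each input length, an algorithm is a finite tree of instructions and branchings. A tree without branchings is a \emph{straight-line program}. In Section~\ref{sec:free}, a branching may depend on the state in any way at all. In Sections \ref{sec:div} and~\ref{sec:lower}, $R$ is a field, quotients are allowed, and each branching tests whether a register is zero.

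An algorithm in the model of \cite{HR}, whose running time is bounded by some function of the input length, unrolls into such a tree. Its pointers are absorbed into the tree, so our lower bounds do not charge for them. Over a domain we allow constants from the fraction field, which covers the divisions by $2$ in \cite{HR}. Some bound on the running time is needed: over $\ZZ$, a loop whose length depends on the data could pack the whole input into one register.

\subsection{Notation for bilinear maps}

Let $k$ be a field. We regard a bilinear map $\mu\colon k^{N_1}\times k^{N_2}\to k^M$ as a quadratic map on $k^N$, where $N=N_1+N_2$. We assume that its $M$ components are linearly independent. The \emph{polar form} of a quadratic map $Q$ is
\[ Q'(u,v)=Q(u+v)-Q(u)-Q(v). \]
For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ we have $\mu'(u,v)=\mu(u_1,v_2)+\mu(v_1,u_2)$.

For a subspace $U\subseteq k^N$, let $\partial U$ be the span of all $\mu'(u,v)$ with $u\in U$ and $v\in k^N$. It contains $\mu(u)=\mu'(u,(0,u_2))$ for each $u\in U$. We define
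\[ \wid(\mu)=\min\ \max_{0\le j\le N}\ \bigl(N-j+\dim\partial U_j\bigr), \]
where the minimum runs over all chains $U_0\subset U_1\subset\dots\subset U_N$ of subspaces with $\dim U_j=j$. Taking $j=0$ and $j=N$ shows that $\wid(\mu)\ge\max(N,M)$.

Throughout, $\lg$ is the logarithm to base $2$.

\section{Multiplication without division}
\label{sec:free}

Suppose that a program has forgotten a direction $u$ of the input space, to first order. Then it must already have stored all the quadratic terms of the output that involve $u$. The following lemma makes this precise.

\begin{lem}\label{lem:jet}
Consider a straight-line program over $k$ with $s$ registers. Suppose that its output polynomials have no linear terms, and that their quadratic part has polar form $\mu'$. Then $s\ge\wid(\mu)$.
\end{lem}

\begin{proof}
Append instructions that set all non-output registers to zero. As a function of the input $\xi$, the state after $t$ instructions has an expansion
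\[ y_t+J_t\xi+Q_t(\xi)+(\text{terms of degree at least }3), \]
with $J_t$ an $s\times N$ matrix and $Q_t$ quadratic.

Each state is a polynomial function of the previous one, so $\ker J_t\subseteq\ker J_{t+1}$. The two matrices differ in at most one row, so the dimension of the kernel grows by at most one. The first kernel is $0$ and the last is $k^N$. The distinct kernels therefore form a chain $U_0\subset\dots\subset U_N$ with $\dim U_j=j$.

Fix $j$, and choose $t$ with $\ker J_t=U_j$. The remaining instructions compute the output from the state by a polynomial map $h$. Write
\[ h(y_t+\eta)=h(y_t)+G\eta+h_2(\eta)+(\text{terms of degree at least }3), \]
with $G$ linear and $h_2$ quadratic. The linear part of the output is $GJ_t$, which is zero. Hence
\[ \rank G\le s-\rank J_t=s-(N-j). \]
The quadratic part of the output is $GQ_t(\xi)+h_2(J_t\xi)$. For $u\in U_j$ and any $v$, we have $J_tu=0$, and so
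\[ \mu'(u,v)=GQ_t'(u,v)+h_2'(J_tu,J_tv)=GQ_t'(u,v). \]
Thus $\partial U_j$ lies in the image of $G$, and $s\ge N-j+\dim\partial U_j$.
\end{proof}

Branching does not help over an infinite domain.

\begin{lem}\label{lem:path}
If a division-free algorithm computes a polynomial map over an infinite integral domain $R$, then one of its paths computes that map as a polynomial identity.
\end{lem}

\begin{proof}
Otherwise, choose for each path a nonzero component of the difference between its output and the map. The product of these finitely many polynomials is nonzero and vanishes on $R^N$, which is impossible.
\end{proof}

\begin{thm}\label{thm:width}
Let $k$ be an infinite field. The least number of registers with which a division-free algorithm can compute $\mu$ in place lies between $\wid(\mu)$ and $\wid(\mu)+2$.
\end{thm}

\begin{proof}
The lower bound follows from Lemmas \ref{lem:jet} and~\ref{lem:path}.

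For the upper bound, take an optimal chain, and a basis $e_1,\dots,e_N$ whose first $j$ vectors span $U_j$. An invertible matrix is a product of elementary matrices, so one scratch register lets us replace the input by its coordinates $z_1,\dots,z_N$ in this basis. The output is
\[ \sum_{j=1}^N z_j\Bigl(z_j\,\mu(e_j)+\sum_{i>j}z_i\,\mu'(e_j,e_i)\Bigr), \]
and the first $j$ summands lie in $\partial U_j$.

Choose a basis of $k^M$ adapted to the chain of subspaces $\partial U_j$, and accumulate the sum in that basis. After adding the $j$th summand, release the register holding $z_j$. Stage $j$ needs $N-j+1$ coordinates, $\dim\partial U_j$ accumulators and one scratch register. Finally, convert the result to the standard basis by elementary operations.
\end{proof}

We can now prove the conjecture of \cite{roche,HR}.

\begin{thm}\label{thm:mult}
Consider overwriting polynomials $A,B\in R[x]$, with $m\ge n\ge1$ coefficients respectively, by their product.
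\begin{enumerate}
\item[(a)] If $R$ is an infinite integral domain, every division-free algorithm uses at least $n-1$ auxiliary registers.
\item[(b)] The same bound holds for straight-line programs over $\ZZ/p^\nu\ZZ$, where $p$ is prime and $\nu\ge3$.
\item[(c)] Over every commutative ring, $n$ auxiliary registers suffice.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu$ be the product map over any field, so that $N=m+n$. Suppose that $U_1$ is spanned by $(F,G)\ne(0,0)$. Then $\partial U_1$ contains $Fx^i$ for $i<n$ and $Gx^i$ for $i<m$, so its dimension is at least $n$. Hence $\wid(\mu)\ge N+n-1$. Part (a) follows from Lemmas \ref{lem:path} and~\ref{lem:jet}, applied over the fraction field of $R$.

For (b), let $E$ be the difference between the output polynomials and $\mu$. It vanishes as a function on $R^N$, so its constant term is zero. Let $E_1$ and $E_2$ be its linear and quadratic parts. For all $u$ and $v$,
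\begin{align*}
0&=E(pu)\equiv pE_1(u) \pmod{p^2},\\
0&=E(pu+pv)-E(pu)-E(pv)\equiv p^2E_2'(u,v)\pmod{p^3}.
\end{align*}
So $E_1$ and $E_2'$ vanish modulo $p$, and Lemma~\ref{lem:jet} applies to the program reduced modulo $p$.

For (c), let $X_0,\dots,X_{m+n-2}$ hold the coefficients of $A$ followed by $n-1$ zeros. For $i=m+n-2,\dots,0$ in turn, replace $X_i$ by $\sum_{0\le j\le\min(i,n-1)}B_jX_{i-j}$. This needs one scratch register.
\end{proof}

\begin{remark}
The same argument applies to the product of two $n\times n$ matrices. A nonzero pair of matrices again gives $\dim\partial U_1\ge n$, so $n-1$ auxiliary registers are needed over an infinite domain. The familiar method that buffers one row is therefore optimal up to an additive constant.
\end{remark}

The space bound in Theorem~\ref{thm:mult} can be met at the speed of the FFT. Suppose that $2$ is invertible in $R$ and that $R$ has roots of unity of power-of-two order as in \cite{HR}. List these roots in bit-reversed order as $\omega_0,\omega_1,\dots$, and put $\hat F_i=F(\omega_i)$. We use two facts from \cite{HR}, both of which need only $O(1)$ auxiliary space.
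\begin{itemize}
\item If $\deg F<n$, the TFT and its inverse convert between the coefficients of $F$ and $\hat F_0,\dots,\hat F_{n-1}$, in place and in time $O(n\log n)$.
\item If $L$ is a power of two dividing $i$, then $\hat F_i,\dots,\hat F_{i+L-1}$ can be written to $L$ free registers in time $O(n+L\log L)$, without altering $F$. One applies the FFT to $F(\omega_ix)\bmod(x^L-1)$.
\end{itemize}
Algorithm~\ref{algo:fast} adapts the multiplication routine of \cite{HR}. It computes the second half of the transform first, while the operands are still intact.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$A$ in $X_0,\dots,X_{n-1}$ and $B$ in $Y_0,\dots,Y_{n-1}$, where $n\ge2$}
\KwOut{$AB$ in $X_0,\dots,X_{2n-2}$}
$r\leftarrow2n-1$, \ $i\leftarrow n$\;
\While{$i<r-1$}{
  $L\leftarrow$ the largest power of two with $L\mid i$ and $i+2L\le r$\;
  write $\hat A_i,\dots,\hat A_{i+L-1},\hat B_i,\dots,\hat B_{i+L-1}$ to $X_i,\dots,X_{i+2L-1}$\;
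  \lFor{$i\le j<i+L$}{$X_j\leftarrow X_jX_{j+L}$}
  $i\leftarrow i+L$\;
}
$X_{r-1}\leftarrow A(\omega_{r-1})B(\omega_{r-1})$\;
apply the TFT to $X_0,\dots,X_{n-1}$ and to $Y_0,\dots,Y_{n-1}$\;
\lFor{$0\le j<n$}{$X_j\leftarrow X_jY_j$}
apply the inverse TFT to $X_0,\dots,X_{r-1}$\;
\caption{Product overwriting the operands}
\label{algo:fast}
\end{algorithm}

\begin{prop}\label{prop:fft}
Algorithm~\ref{algo:fast} computes $AB$ in time $O(n\log n)$, using $n+O(1)$ auxiliary registers and $O(1)$ pointers.
\end{prop}

\begin{proof}
Before the last line, $X_j=\hat A_j\hat B_j$ for all $j<r$, which gives correctness. The block lengths sum to less than $n$, so it remains to show that the loop runs $O(\log n)$ times.

As long as $i+4L\le r$, maximality makes $i$ an odd multiple of $L$, and the power of two dividing $i$ increases. Suppose now that $i+4L>r$. The next values $i',L'$ satisfy $L\mid i'$ and $r-i'<3L$. If $i'+4L'\le r$, then $2L'$ would divide $L$ and be an admissible block length. So $i'+4L'>r$ too. From this point on, each iteration removes more than a quarter of $r-i$.
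\end{proof}

\section{Multiplication with division}
\label{sec:div}

The proof of Lemma~\ref{lem:jet} expands the computation at the zero input, where a program with divisions need not be defined. This restriction is essential. With division, one register holding a primitive element can record which of finitely many preimages is the true input.

\begin{thm}\label{thm:div}
Let $K$ be a field of characteristic zero. Every map $K^N\to K^M$ with $M\le N$, given by polynomials with rational coefficients, can be computed in place with field operations, zero tests and five auxiliary registers. For polynomial multiplication there is a single algorithm for all lengths, using $O(1)$ auxiliary registers and $O(1)$ pointers.
\end{thm}

\begin{proof}
Three scratch registers suffice to evaluate any rational function of the other registers: one for the numerator, one for the denominator and one for the current monomial. So we may test polynomial equations, and overwrite a register by any rational function over $\QQ$.

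We show by Noetherian induction that, for every closed subset $Z$ of affine $N$-space over $\QQ$, some algorithm is correct on $Z(K)$. By testing equations we may assume that $Z$ is irreducible over $\QQ$. Let $F$ be its function field. It is enough to give a straight-line program with divisions that is correct over $F$. Such a program is correct on $Z(K)$ outside a proper closed subset, which we can test for at the start and handle by induction.

Let $E\subseteq F$ be the subfield generated by the outputs. Choose a transcendence basis $\mathcal Y$ of $E$ among the outputs, and a transcendence basis $\mathcal B_0$ of $F$ among the inputs. By the exchange property there are transcendence bases $\mathcal B_0,\dots,\mathcal B_r$ of $F$ such that consecutive ones differ in one element and $\mathcal Y\subseteq\mathcal B_r$. By the primitive element theorem, a sufficiently general $\QQ$-linear combination $\theta$ of the inputs satisfies $F=\QQ(\mathcal B_i,\theta)$ for every $i$.

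Store $\theta$ in a fourth auxiliary register. Every element of $F$ is a rational function of $\mathcal B_i$ and $\theta$, so overwriting one register turns $\mathcal B_i$ into $\mathcal B_{i+1}$. On reaching $\mathcal B_r$, store in a fifth register an element $\eta$ with $E=\QQ(\mathcal Y,\eta)$. The remaining outputs are rational functions of $\mathcal Y$ and $\eta$. Write them to input registers that do not hold $\mathcal Y$, and permute the registers as required.

For the last assertion, note that the tree just constructed is correct over all fields of characteristic zero. This property of a tree is decidable, by the first-order theory of algebraically closed fields. So a suitable tree can be computed from the lengths of the operands, by exhaustive search. In characteristic zero, a register with zero tests can serve as an unbounded counter, and a fixed number of counters can simulate any Turing machine \cite{minsky}. Thus $O(1)$ further registers can find the tree and interpret it, with $O(1)$ pointers addressing the array. The number of steps is bounded in terms of the lengths alone.
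\end{proof}

\section{The cost of division}
\label{sec:lower}

We now show that any algorithm like that of Theorem~\ref{thm:div} is exponentially expensive. The idea is to follow $2^{n-1}$ factorizations of the same polynomial through the computation, modulo a small prime. Their states are distinct at the start and equal at the end.

If we step back by one instruction, a set of equal states splits according to the value of one register. This costs a factor at most the size of the residue field, and we must stop these losses from accumulating. All the states lie on a fibre of dimension $c+1$ of the map computed by the remaining instructions. The determinant method then shows that states which agree modulo one prime take few values modulo another. By symmetry among the factorizations, this restores the lost factor. Alternating between two primes, we reach the start of the computation with some states still equal, which is absurd.

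\subsection{Statement}

We treat two cases together. Let $\OO$ be $\ZZ$ or $\FF_q[z]$, and let $K$ be its fraction field. When $\OO=\ZZ$ we set $q=2$. Put $|a|=\#(\OO/a\OO)$ for $a\ne0$, and $|0|=0$. Then $|ab|=|a||b|$ and $|a+b|\le|a|+|b|$, and a nonzero $a$ has at most $\lg|a|$ prime divisors. The \emph{size} of a fraction $a/b$ in lowest terms is $\lg\max(|a|,|b|)$.

For every integer $Y\ge2$ there are at least $Y$ primes $p$ with $|p|\le qY^3$. For $\ZZ$ this is classical. For $\FF_q[z]$, take the least $j$ with $q^j\ge Y^3$; there are at least $q^j/j\ge q^{j/3}$ monic irreducibles of degree at most $j$.

Run an algorithm over $K$ on indeterminates, answering ``nonzero'' to every test of a nonzero rational function. We call the resulting sequence of instructions and tests its \emph{trace}. The \emph{guards} are the divisors and the tested values that are not identically zero. An input \emph{passes} if no guard vanishes on it, and on such an input the algorithm follows the trace. The passing inputs are Zariski dense, so the trace of a correct algorithm computes the product as an identity of rational functions.

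\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Suppose that a trace of length $T$ over $K$, with $c$ auxiliary registers, overwrites two polynomials with $n\ge2$ coefficients by their product. Put $\ell=5nT\lg q$. Let $\beta\ge\ell$ be an integer bounding the size of every register at every step, for all passing inputs whose entries lie in $\OO$ and have size at most $\ell$. Then
\[ (c+1)\lg(qT\beta)\ge\kappa n. \]
\end{thm}

\subsection{States that agree modulo a prime}

The first lemma is an instance of the determinant method \cite{BP,HB}. We prove the form that we need. Let $\OO_p$ denote the completion of $\OO$ at $p$.

\begin{lem}\label{lem:det}
Let $s>e\ge1$, $\beta\ge1$ and $P\ge2$ be integers, and put
\[ L=(8s\beta P)^2,\qquad\Lambda=2L^e. \]
Let $p\ne p'$ be primes with $|p'|\le P$, and let $y\in\OO_p^s$. Let $h$ be a vector of $s-e$ power series in $s$ variables over $\OO_p$, without constant terms, whose linear parts are independent modulo $p$. Let $\mathcal Y\subset K^s$ be a set of points $y'$ such that
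\[ y'\equiv y\pmod p,\qquad h(y'-y)=0, \]
and whose coordinates are $p'$-integral and of size at most $\beta$. Then $\mathcal Y$ has fewer than $\Lambda$ distinct residues modulo $p'$.
\end{lem}

\begin{proof}
Suppose that $y_1,\dots,y_\Lambda\in\mathcal Y$ are distinct modulo $p'$. The monomials with all exponents below $|p'|$ span the functions on $(\OO/p')^s$. So there are $\Lambda$ such monomials $M_1,\dots,M_\Lambda$ for which $\Delta=\det(M_i(y_j))$ is nonzero.

By the implicit function theorem over $\OO_p$, we may choose $e$ of the variables so that, on the solutions of $h=0$ in $(p\OO_p)^s$, the others are power series in these with coefficients in $\OO_p$. Let $\tau_j\in(p\OO_p)^e$ be the chosen coordinates of $y_j-y$. Then $M_i(y_j)=g_i(\tau_j)$, where $g_i$ is a power series over $\OO_p$ that does not depend on $j$.

Expanding each row expresses $\Delta$ as a convergent $\OO_p$-linear combination of determinants $\det(\tau_j^{\nu_i})$, with exponent vectors $\nu_1,\dots,\nu_\Lambda\in\mathbb N^e$. Such a determinant vanishes unless the $\nu_i$ are distinct. At most $L^e=\Lambda/2$ exponent vectors have total degree below $L$. Hence $p^{L\Lambda/2}$ divides $\Delta$.

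Now multiply column $j$ by the $(|p'|-1)$th power of the denominator of each coordinate of $y_j$. The entries become elements of $\OO$ of absolute value at most $2^{s\beta P}$. The new determinant is a nonzero element of $\OO$ divisible by $p^{L\Lambda/2}$, so
\[ 2^{L\Lambda/2}\le\Lambda!\,2^{s\beta P\Lambda}. \]
This gives $L/2\le1+e\lg L+s\beta P$. Write $X=8s\beta P\ge16s$, so that $L=X^2$ and $\lg L\le X$. The right side is at most $(s+1)X\le X^2/8$, a contradiction.
\end{proof}

For the next two lemmas and the proof of Theorem~\ref{thm:main}, fix a trace as in that theorem. We may assume that $c<n$, since otherwise there is nothing to prove. Every output register must be written, so $T\ge2n-1$. Put
\[ d=n-1,\quad s=2n+c,\quad P=q(200T\beta)^3,\quad L=(8s\beta P)^2,\quad\Lambda=2L^{c+1}. \]
We will derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
16P\Lambda^2\le\exp(d/128).
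\end{equation}
This proves the theorem, because $\lg(16P\Lambda^2)=O((c+1)\lg(qT\beta))$. Note that \eqref{eq:assume} implies $n>1000$ and $P^2\le2^n$.

Append to the trace instructions that set the non-output registers to zero. These add no guards and do not affect $\beta$. We keep $T$ for the original length.

Consider parameter vectors $w=(a,b,r_{1,0},r_{1,1},\dots,r_{d,0},r_{d,1})$, with $2n$ entries. For $u\in\{0,1\}^d$, let $I_u(w)$ be the input consisting of
\[ A=a\prod_{i=1}^d(x-r_{i,u_i}),\qquad B=b\prod_{i=1}^d(x-r_{i,1-u_i}). \]
The product $AB$ does not depend on $u$. Let $\delta(w)$ be $ab$ times the product of the pairwise differences of the $2d$ roots. It has at most $2n^2$ factors.

Let $H$ be the least power of $q$ with $H\ge2^{3T}$. Let $\mathcal B$ be $\{0,\dots,H-1\}$ if $\OO=\ZZ$, and the set of polynomials of degree below $\log_qH$ otherwise. For $w\in\mathcal B^{2n}$, the entries of $I_u(w)$ have absolute value at most $(2H)^n$, and hence size at most $\ell$.

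If the constants of the trace are $p$-integral, the trace can be run modulo $p$. We call $\bar w\in(\OO/p)^{2n}$ \emph{$u$-regular} if $\delta(\bar w)\ne0$ and no guard vanishes in the run on $I_u(\bar w)$. In that case, for every lift $w$, the run on $I_u(w)$ has $p$-integral values and its guards are $p$-adic units. In particular, $I_u(w)$ passes.

\begin{lem}\label{lem:primes}
There are two distinct primes $p$ with $|p|\le P$ such that the constants of the trace are $p$-integral and, for each $u$, at least $7/8$ of all $\bar w\in(\OO/p)^{2n}$ are $u$-regular.
\end{lem}

\begin{proof}
Exchanging $r_{i,0}$ with $r_{i,1}$ flips $u_i$, so we need only treat $u=0$.

The usual rules for fractions write every value in the trace as a quotient of polynomials of degree at most $2^T$ in the input. Substitute $I_0(w)$ into the numerators of the guards, and multiply them together with $\delta(w)$. The result is a nonzero polynomial in $w$, because over $\overline K$ every pair of polynomials of degree $d$ has the form $I_0(w)$. Its degree is at most $nT2^T+2n^2\le2^{2T}$. By the Schwartz--Zippel lemma, a random $w\in\mathcal B^{2n}$ has $\delta(w)\ne0$ and gives a passing input, except with probability $2^{-T}$.

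For such a $w$, call $p$ \emph{bad} if it divides $\delta(w)$, the denominator of a constant, or the numerator of the value of a guard. We have $\lg|\delta(w)|\le2n^2\lg H\le2T\beta$, and each step contributes at most one constant or guard. So there are at most $3T\beta$ bad primes. For the exceptional $w$, call every prime bad. If $p$ is not bad for $w$, then the constants are $p$-integral and $w\bmod p$ is $0$-regular.

Take $200T\beta$ primes with $|p|\le P$. A random one is bad for a random $w$ with probability at most $2^{-T}+3/200\le1/32$. Hence at least half of them are bad with probability at most $1/16$. Finally, the distribution of $w\bmod p$ is within total variation distance $2nP/H\le1/16$ of uniform.
\end{proof}

Fix two such primes. Write $S_t(\bar w,u)$ for the state after $t$ steps of the run on $I_u(\bar w)$, which is defined when $\bar w$ is $u$-regular.

\begin{lem}\label{lem:transfer}
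Let $p,p'$ be the two primes, in either order. Let $\bar w\in(\OO/p)^{2n}$ and $\Sigma\subseteq\{0,1\}^d$. Suppose that $\bar w$ is $u$-regular for all $u\in\Sigma$, and that $S_t(\bar w,u)$ is the same for all $u\in\Sigma$.

Then for every $\bar w'\in(\OO/p')^{2n}$, the state $S_t(\bar w',u)$ takes fewer than $\Lambda$ values as $u$ ranges over those elements of $\Sigma$ for which $\bar w'$ is $u$-regular.
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is nonempty. Since $|pp'|\le P^2\le H$, there is a $w\in\mathcal B^{2n}$ reducing to both $\bar w$ and $\bar w'$. For $u\in\Sigma$ the input $I_u(w)$ passes, so its state $y_u\in K^s$ after $t$ steps has entries of size at most $\beta$. All the $y_u$ are congruent modulo $p$.

Fix $v\in\Sigma$. Run the remaining steps from the state $y_v+\eta$, where $\eta$ is a vector of indeterminates. Each divisor is a $p$-adic unit at $\eta=0$, so the $2n-1$ outputs are power series in $\eta$ over $\OO_p$. Subtract their constant terms and call the result $h$. All the inputs $I_u(w)$ have the same product, so $h(y_u-y_v)=0$ for $u\in\Sigma$.

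The derivative of multiplication at $(A,B)=I_v(w)$ is $(F,G)\mapsto FB+AG$. Since $\delta(\bar w)\ne0$, the polynomials $A$ and $B$ are coprime and of degree $d$ modulo $p$. The kernel of the derivative modulo $p$ is therefore spanned by $(A,-B)$, and its rank is $2n-1$. By the chain rule, this derivative is the linear part of $h$ composed with the derivative of the first $t$ steps, and both have $p$-integral entries. So the linear parts of $h$ are independent modulo $p$.

Apply Lemma~\ref{lem:det} with $y=y_v$ and $e=s-(2n-1)=c+1$, to the points $y_u$ for which $\bar w'$ is $u$-regular. These points are $p'$-integral and reduce to $S_t(\bar w',u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Say that $u$ and $v$ \emph{collide} at $(\bar w,t)$ if $\bar w$ is regular for both and $S_t(\bar w,u)=S_t(\bar w,v)$. Let $\pi_{p,t}(j)$ be the probability of this event for uniform $\bar w\in(\OO/p)^{2n}$, where $j$ is the Hamming distance between $u$ and $v$. This depends only on $j$. Indeed, permuting the $d$ pairs of roots and exchanging roots within pairs preserves the distribution of $\bar w$, and acts transitively on the pairs $(u,v)$ at distance $j$.

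Call $j$ \emph{balanced} if $d/4\le j\le3d/4$. We prove the following by downward induction on $t$:
\begin{equation}\label{eq:claim}
\pi_{p,t}(j)\ge\frac1{2\Lambda}\quad\text{for one of the two primes $p$ and some balanced $j$.}
\end{equation}
This is false for $t=0$, because the inputs $I_u(\bar w)$ are distinct whenever $\delta(\bar w)\ne0$. It will therefore give the required contradiction.

At the last step, the state consists of the product and zeros. So $\pi_{p,t}(j)\ge3/4$ for all $j$, by Lemma~\ref{lem:primes}.

Suppose that \eqref{eq:claim} holds at time $t+1$ for $p$ and $j$, and let $p'$ be the other prime. Let $\mathcal S$ be the set of vectors of weight $j$ in $\{0,1\}^d$. By averaging, there is a $\bar w$ such that at least $\#\mathcal S/(2\Lambda)$ elements of $\mathcal S$ collide with $0$ at $(\bar w,t+1)$. Step $t+1$ writes at most one register. At time $t$, the states of these elements therefore agree in all the other registers, and the remaining one takes at most $P$ values. Hence there is a set $\Sigma\subseteq\mathcal S$ with
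\begin{equation}\label{eq:dense}
\#\Sigma\ge\frac{\#\mathcal S}{2P\Lambda}
\end{equation}
whose elements all collide with each other at $(\bar w,t)$.

Choose $u,v\in\Sigma$ independently and uniformly. For $\bar w'\in(\OO/p')^{2n}$, let $g(\bar w')$ be the fraction of elements of $\Sigma$ for which $\bar w'$ is regular. By Lemma~\ref{lem:transfer} and the Cauchy--Schwarz inequality, $u$ and $v$ collide at $(\bar w',t)$ with probability at least $g(\bar w')^2/\Lambda$. The mean of $g$ is at least $7/8$, so the mean of $g^2$ is at least $3/4$. Averaging over $\bar w'$ gives
\begin{equation}\label{eq:mean}
\mathbb E_{u,v}\;\pi_{p',t}\bigl(\operatorname{dist}(u,v)\bigr)\ge\frac3{4\Lambda}.
\end{equation}

It remains to discard the unbalanced distances. Fix $u\in\mathcal S$, and for the moment let $v$ be uniform in all of $\mathcal S$. Then $\operatorname{dist}(u,v)=2(j-W)$, where $W$ counts the common ones of $u$ and $v$. The variable $W$ is hypergeometric, with $j$ draws and mean $j^2/d$. The mean distance is $2j(1-j/d)$, which lies between $3d/8$ and $d/2$. An unbalanced distance therefore requires $W$ to differ from its mean by more than $d/16$. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, this has probability at most
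\[ 2\exp\bigl(-2(d/16)^2/j\bigr)\le2\exp(-d/128). \]
By \eqref{eq:dense} and \eqref{eq:assume}, the distance between random $u,v\in\Sigma$ is thus unbalanced with probability at most
\[ 4P\Lambda\exp(-d/128)\le\frac1{4\Lambda}. \]
Balanced distances contribute at least $1/(2\Lambda)$ to \eqref{eq:mean}, so $\pi_{p',t}(j')\ge1/(2\Lambda)$ for some balanced $j'$. This establishes \eqref{eq:claim} at time $t$, and completes the proof. \qed

\subsection{Consequences}

\begin{cor}\label{cor:Q}
Suppose that an algorithm over $\QQ$ overwrites two polynomials with $n\ge2$ coefficients by their product, using $c$ auxiliary registers and at most $T$ instructions and zero tests. Let $\beta_0$ be the greatest bit length of a numerator or denominator that it stores, on integer inputs of absolute value at most $2^{5nT}$. Then
\[ \max(T,\beta_0)\ge2^{\kappa n/(6(c+1))}. \]
In particular, if $T$ and $\beta_0$ are polynomial in $n$, then $c=\Omega(n/\log n)$.
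\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the trace, with $\OO=\ZZ$ and $\beta=\max(5nT,\beta_0)$. With $M=\max(T,\beta_0)$ we have $M\ge2n-1\ge3$, so $2T\beta\le10M^3\le M^6$.
\end{proof}

The next corollary applies to every algorithm over $\FF_q$ that remains correct over an infinite extension field.

\begin{cor}\label{cor:Fq}
Suppose that a trace of length $T$, with constants in $\FF_q$ and $c$ auxiliary registers, computes the product of two polynomials with $n\ge2$ coefficients in place, as an identity of rational functions. Suppose that every intermediate result is a quotient of polynomials of degree at most $D$ in the input. Then
\[ (c+1)\lg(qTD)=\Omega(n). \]
\end{cor}

\begin{proof}
Run the trace over $\FF_q(z)$. At a passing input, every intermediate rational function is regular, so its denominator in lowest terms does not vanish there. If the entries of the input lie in $\FF_q[z]$ and have size at most $\ell$, the value has size at most $D\ell$. Apply Theorem~\ref{thm:main} with $\beta=\lceil D\ell\rceil$.
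\end{proof}

\section{Conclusion}

Over an infinite domain, overwriting two polynomials with $n$ coefficients by ring operations takes $3n+O(1)$ registers in total, and no amount of time reduces this. Division brings the total down to $2n+O(1)$ in characteristic zero, but over $\QQ$ it does so only at exponential cost.

Several questions remain. For efficient algorithms with division, the auxiliary space lies between $\Omega(n/\log n)$ and $n$, and we do not know where. Corollary~\ref{cor:Q} does not cover algorithms that compare rational numbers by magnitude. It also leaves open whether polynomially many unit-cost operations on very large numbers could suffice.

Finally, we have not proved a lower bound for unrestricted algorithms over one fixed finite field. There, every function is a polynomial, so \cite{BGT} gives very long straight-line programs with two auxiliary registers. Some restriction, like those in Corollary~\ref{cor:Fq}, is therefore necessary. Whether a uniform algorithm can multiply in $\FF_2[x]$ in place with $O(\log n)$ auxiliary bits is still open. By \cite{CGMPS}, a negative answer would imply $\mathsf L\ne\mathsf{NP}$.

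\end{document}
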